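\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\fz}{\mathfrak z}\newcommand{\be}{\mathbf e}
\newcommand{\Gb}{\overline\Gamma}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Per}{Per}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
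\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Extended modular symbols and the regularised Petersson product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernardi and Perrin-Riou attach to a Farey symbol an algebraic pairing on modular symbols which computes the Petersson product of two forms, one of them cuspidal. We remove this hypothesis and treat every lattice of $\SL_2(\RR)$ with cusps. The pairing becomes perfect on a space of extended symbols and computes the regularised Petersson product. Its independence of the polygon is proved algebraically, for arbitrary coefficients. We then determine, in every weight $k\ge2$, the topological types for which the regularised product is always non-degenerate. It is non-degenerate in odd weight for all groups of genus zero, congruence or not, but in every weight it degenerates for some lattice.
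\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
L'accouplement de Bernardi et Perrin-Riou est prolong\'e en une dualit\'e parfaite, valable pour tout r\'eseau non cocompact de $\SL_2(\RR)$, qui calcule le produit de Petersson r\'egularis\'e de deux formes quelconques. Son ind\'ependance du polygone est \'etablie alg\'ebriquement. En tout poids $k\ge2$, on classe les types topologiques pour lesquels ce produit n'est jamais d\'eg\'en\'er\'e ; c'est le cas en genre z\'ero et en poids impair.
\end{abstract}

This paper extends the main theorem of Bernardi and Perrin-Riou \cite{BPR}. In the tradition of Eichler \cite{Ei}, Shimura \cite{Sh59} and Haberland \cite{Ha}, they write the Petersson product for a subgroup of the modular group as a finite sum of products of periods, indexed by the sides of a Farey symbol. One of the two forms has to be cuspidal. Independence of the Farey symbol is obtained only for polynomial coefficients, by complex analysis, and an algebraic proof is left open.

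For two non-cuspidal forms, the natural product is Zagier's regularisation \cite{Za81,Za91}. For subgroups of finite index of $\SL_2(\ZZ)$, Pa\c sol and Popa \cite{PP1} express it through a non-degenerate pairing on extended period polynomials, and Lecouturier \cite{Le} studies an integral version in weight $2$. The regularised product is indefinite. The periods give an Eichler--Shimura isomorphism on the whole of $M_k(\Gamma)$ exactly when it is non-degenerate. By \cite{PP2}, this holds for $\Gamma_1(N)$ when $k\ge3$, hence for all congruence subgroups by conjugation and trace, and it fails for $\Gamma_0(6)$ when $k=2$. These results rest on Euler products, which are not available for other groups.

Here is an outline, with precise definitions left to the text. Let $\Gamma$ be a lattice with cusps, with entries in a field $K\subset\RR$, and let $k\ge2$. In the first section we single out a $K$-vector space $\cW_k(\Gamma)$ of \emph{extended symbols} in Stevens's module $\Hom_\Gamma(\Xi_0,V_k)$. It has dimension $2\dim M_k(\Gamma)$ and contains the ordinary symbols $\Hom_\Gamma(\Delta_0,V_k)$. Its complexification contains the period symbol $\Per(F)$ of every $F\in M_k(\Gamma)$.

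In the second section we truncate a fundamental polygon at its ideal vertices. The boundary then consists of sides $a$, with gluing elements $\gamma_a$, and of caps $b$, with origins $b^-$. Let $Z$ be an infinitesimal cusp and let $\beta_{\Phi,\Psi}$ be the explicit local term \eqref{beta}.

\begin{thmA}
The bilinear form
\[
\{\Phi,\Psi\}_\Gamma=\frac12\sum_a\langle\Phi[Z,\gamma_aZ],\Psi(a)\rangle
+\sum_b\Big(\langle\Phi[Z,b^-],\Psi(b)\rangle+\beta_{\Phi,\Psi}(b)\Big)
\]
on $\cW_k(\Gamma)$, with values in $K$, has the following properties.
\begin{enumerate}
\item It is independent of all choices. If $\Psi$ is an ordinary symbol, the second sum vanishes and one recovers the pairing of \cite{BPR}, whose independence of the polygon holds for arbitrary coefficient modules.
\item It is perfect, antisymmetric for $k$ even and symmetric for $k$ odd.
\item The adjoint of $[\Gamma_1\alpha\Gamma_2]$ is $[\Gamma_2\alpha^*\Gamma_1]$.
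\item For all $F,G\in M_k(\Gamma)$, cuspidal or not, the regularised Petersson product satisfies
\[
\{\Per(F),\overline{\Per(G)}\}_\Gamma=-(2i)^{k-1}\langle F,G\rangle_\Gamma,
\qquad \{\Per(F),\Per(G)\}_\Gamma=0 .
\]
\end{enumerate}
\end{thmA}

For subgroups of $\SL_2(\ZZ)$, assertions (2)--(4) have counterparts for period polynomials in \cite{PP1}. The polygon formula for two non-cuspidal symbols and the passage to all lattices are what is added here. The proof of (1) uses the classical device of evaluating a cup product on a relative fundamental class, with a boundary correction as in \cite{GHJW}. The formula also settles the expectation of \cite[\S1]{Le} that the weight $2$ pairing is integral, with determinant $d^{-1}\prod w_c$.

\begin{thmB}
Let $\Gamma\ni-1$ have finite index in $\SL_2(\ZZ)$, with cusp widths $w_c$ of greatest common divisor $d$. Lecouturier's pairing has Pfaffian $\pm d^{-1}\prod_cw_c$. It takes values in $\frac12\ZZ$, and in $\ZZ$ if and only if at most two widths are odd.
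\end{thmB}

The third section contains the principal result. Let $h$ be the number of cusps if $k$ is even, and the number of regular cusps if $k$ is odd (in which case $-1\notin\Gamma$). A \emph{deformation} of $\Gamma$ is a lattice obtained from it by following a path in Teichm\"uller space.

\begin{thmC}
Let $k\ge2$. The following conditions are equivalent.
\begin{enumerate}
\item The regularised Petersson product is non-degenerate on $M_k(\Gamma')$ for every deformation $\Gamma'$ of $\Gamma$.
\item The map $\re\Per:M_k(\Gamma')\to\RR\otimes\cW_k(\Gamma')$ is bijective for every deformation $\Gamma'$ of $\Gamma$.
\item Either $k$ is odd, and $\Gamma$ has genus $0$ or $h=0$; or $k$ is even, and $\Gamma$ is a triangle group or $h=1$.
\end{enumerate}
\end{thmC}

In odd weight, the extended Eichler--Shimura isomorphism therefore holds for every genus zero subgroup of $\SL_2(\ZZ)$. Such groups can have arbitrarily many regular cusps, and all but finitely many are noncongruence \cite{De}. The proof applies the maximum principle to $\im\int f^2\,dz$, where $f$ is a non-holomorphic Eisenstein series of weight one. This function is borrowed from the theory of the Ising model, where it is due to Smirnov \cite{Sm}; see \cite{Pa} for the massive case.

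In the other direction, the product degenerates in each even weight for some sphere with four cusps, and in each odd weight for some torus with two regular cusps. These groups come from a connectedness argument. We do not know whether, for $k\ge3$, a degenerate group can be a subgroup of $\SL_2(\ZZ)$. For noncongruence subgroups outside the list in (3), that question remains open.

The computations with Eisenstein series are placed in an appendix.

\tableofcontents

\section{Spaces of extended symbols}

\subsection{Cusps and infinitesimal symbols}

The language is that of \cite{St} and \cite{BPR}, except that groups act on the left. Let $K$ be a subfield of $\RR$. Let $\Gamma\subset\SL_2(K)$ be a discrete subgroup of $\SL_2(\RR)$ of finite covolume, whose set of cusps $C\subset\PP^1(K)$ is not empty. Write $\Gb$ for its image in $\mathrm{PSL}_2(\RR)$ and $X$ for the orbifold $\Gamma\backslash\cH$.

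Let $\cP$ be the set of symbols $\pi_r(s)$ with $r\in C$ and $s\in\PP^1(K)\setminus\{r\}$, and let $\cP_r$ be the subset lying over $r$. The group $\Gb$ acts freely on $\cP$. We denote by $\Delta$ the group of divisors on $C$, and by $\Delta_0$ and $\Xi_0$ the groups of divisors of degree zero on $C$ and on $\cP$. Put $[Z,Z']=\{Z'\}-\{Z\}$ and $[s,t]_r=[\pi_r(s),\pi_r(t)]$. Through the projection $\cP\to C$, homomorphisms on $\Delta_0$ are regarded as homomorphisms on $\Xi_0$, and are called \emph{ordinary}.

Fix $k\ge2$. Without loss of generality, $-1\in\Gamma$ if $k$ is even and $-1\notin\Gamma$ if $k$ is odd. Then $\Gb$ acts on $V_k=\mathrm{Sym}^{k-2}K^2$ and preserves the form
\[
\langle v^{k-2},w^{k-2}\rangle=\det(v,w)^{k-2}.
\]
Put $P(z)=\binom z1^{k-2}$, so that $\langle P(z),P(z')\rangle=(z-z')^{k-2}$.

Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For each class $c\in\Gamma\backslash C$, choose $g_c\in\SL_2(\RR)$ such that $g_c\infty\in c$ and $\tau_c=g_cTg_c^{-1}$ generates the stabiliser of $g_c\infty$ in $\Gb$. Put $v_c=g_c\binom10$. Near $c$ we use the coordinate $z=x+iy\mapsto g_cz$. The class $c$ is \emph{regular} if the matrix $\tau_c$ lies in $\Gamma$, which is automatic for $k$ even. Let $I$ be the set of regular classes, and $h=|I|$.

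\subsection{Extended symbols}

\begin{defn}
An element $\Phi$ of $\Hom_\Gamma(\Xi_0,V_k)$ is an \emph{extended symbol} if, for each $g\in\SL_2(K)$ with $g\infty\in C$, there is a scalar $\lambda_g(\Phi)$ such that
\begin{equation}\label{ext}
\Phi(g[s,t]_\infty)=\lambda_g(\Phi)\;g\int_s^tP(\xi)\,d\xi\qquad(s,t\in K).
\end{equation}
These symbols form a space $\cW_k=\cW_k(\Gamma)$.
\end{defn}

Multiplying $g$ on the right by $\left(\begin{smallmatrix}\mu&*\\0&1/\mu\end{smallmatrix}\right)$ multiplies $\lambda_g$ by $\mu^k$. So it is enough to check \eqref{ext} for one $g$ in each class of cusps, and $\lambda_g=0$ at the irregular cusps. The ordinary symbols are those for which all the $\lambda_g$ vanish. Let $\cB_k$ be the image of $\Hom_\Gamma(\Delta,V_k)$ in $\cW_k$.

A \emph{primitive} of $\Phi$ is a function $\hat\Phi$ on $\cP$ with $\Phi[Z,Z']=\hat\Phi(Z')-\hat\Phi(Z)$. It satisfies $\hat\Phi(\gamma Z)=\gamma\hat\Phi(Z)+\sigma(\gamma)$ for a cocycle $\sigma$, whose class depends only on $\Phi$.

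\begin{prop}\label{exact}
The sequence $0\to\cB_k\to\cW_k\to H^1(\Gb,V_k)\to0$ is exact, its formation commutes with extension of scalars, and $\dim\cW_k=2\dim M_k(\Gamma)$.
\end{prop}

\begin{proof}
For each class of cusps choose $g\in\SL_2(K)$, and let $\tau=\pm gT^wg^{-1}\in\Gamma$ generate the stabiliser of $g\infty$ in $\Gb$. A primitive of an extended symbol has the form $\hat\Phi(g\pi_\infty(t))=p+\lambda\,g\int_0^tP$. Conversely, a cocycle $\sigma$ and pairs $(p,\lambda)$, with $\lambda=0$ at the irregular cusps, define such a primitive if and only if
\[
\sigma(\tau)=(1-\tau)p+\lambda\,g\int_0^wP
\]
for each class. This is a finite linear system over $K$, which proves the assertion on scalars.

At an irregular cusp, $1-\tau$ is invertible. At a regular cusp, its image is the hyperplane orthogonal to $g\binom10^{k-2}$, which does not contain $g\int_0^wP$. The system is therefore solvable for every $\sigma$, and $\sigma=0$ forces $\lambda=0$. This gives exactness.

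Finally, $\dim\cB_k$ is $h$ for $k\ge3$ and $h-1$ for $k=2$, so it equals $\dim M_k-\dim S_k$. By the Eichler--Shimura theorem, $\dim H^1(\Gb,V_k)=\dim M_k+\dim S_k$ (see \cite[Ch.~8]{Sh71}).
\end{proof}

We may thus take $K=\RR$ and complex coefficients whenever convenient, and we write $\lambda_c=\lambda_{g_c}$. The elements of $\CC\otimes\cB_k$ are the symbols $B(u)$, for $u\in\CC^I$, induced by $\{\gamma g_c\infty\}\mapsto u_c(\gamma v_c)^{k-2}$ and by zero at the irregular cusps.

\subsection{Periods and the regularised product}

For $F\in M_k(\Gamma)$, let $\lambda_g(F)$ be the constant term of $F|_kg$, and let $W$ be a primitive of $\omega_F=F(z)P(z)\,dz$ on $\cH$. The Fourier expansion of $F|_kg$ shows that there is a function $\hat W$ on $\cP$ such that
\begin{equation}\label{asym}
W(gz)=\hat W(g\pi_\infty(s))+\lambda_g(F)\,g\int_s^zP(\xi)\,d\xi+O(e^{-\varepsilon y})
\end{equation}
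for $x$ bounded and $y\to\infty$. The period symbol $\Per(F)$ of \cite{St,BPR} is the symbol with primitive $\hat W$. It is extended, and $\lambda_g(\Per F)=\lambda_g(F)$.

Let $X_Y$ be $X$ with the region $y>Y$ removed at each cusp. The regularised product of \cite{Za81,PP2} is
\[
\langle F,G\rangle_\Gamma=\lim_{Y\to\infty}\Big(\int_{X_Y}F\overline G\,y^{k-2}dx\,dy-\frac{Y^{k-1}}{k-1}\sum_c\lambda_c(F)\overline{\lambda_c(G)}\Big).
\]

\section{The product of two extended symbols}

\subsection{Intrinsic definition}

Let $R$ be a commutative ring in which the orders of the elliptic elements of $\Gb$ are invertible. Let $V,V'$ be $R[\Gb]$-modules with an invariant pairing $V\times V'\to R$. We consider $\Phi\in\Hom_\Gamma(\Xi_0,V)$ and $\Psi\in\Hom_\Gamma(\Xi_0,V')$ in two situations.
\begin{itemize}
\item[(I)] $\Psi$ is ordinary. We then put $\beta=0$.
\item[(II)] $R=K$, $V=V'=V_k$, and both symbols are extended. For $Z_0=g\pi_\infty(s)$ and $Z_1=g\pi_\infty(t)$ we then put
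\end{itemize}
\begin{equation}\label{beta}
\beta(Z_0,Z_1)=\lambda_g(\Phi)\lambda_g(\Psi)\int_s^t\!\!\int_s^\eta\langle P(\xi),P(\eta)\rangle\,d\xi\,d\eta
=\lambda_g(\Phi)\lambda_g(\Psi)\frac{(s-t)^k}{k(k-1)} .
\end{equation}
This does not depend on $g$, and the two definitions agree when both apply.

Let $L_p$ be the free $R$-module on $\cP^{p+1}$, with the usual boundary $\partial$. Let $L'_p$ be the submodule spanned by the tuples contained in a single $\cP_r$. A bar denotes $\Gb$-coinvariants. Since $L$ is a free resolution of $R$ and $\Gb$ is a free product of cyclic groups,
\[
H_2(\overline L)=H_2(\Gb,R)=0 .
\]
In the same way, $H_1(\overline{L'})$ is the sum of the groups $H_1$ of the cusp stabilisers. It is free on the classes of the pairs $(\tau_cZ_c,Z_c)$, where $Z_c$ is any point over $g_c\infty$.

A \emph{fundamental chain} is an element $\fz\in\overline L_2$ whose boundary lies in $\overline{L'_1}$ and represents $\sum_c(\tau_cZ_c,Z_c)$, the sum being over all classes of cusps. We construct one in \S\ref{polygon}. The cochain
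\[
\kappa(Z_0,Z_1,Z_2)=\langle\Phi[Z_0,Z_1],\Psi[Z_1,Z_2]\rangle
\]
is invariant. For any primitive $\hat\Phi$ we have $\kappa=\mu\circ\partial$, where
\[
\mu(Z_0,Z_1)=\langle\hat\Phi(Z_0),\Psi[Z_0,Z_1]\rangle ,
\]
so $\kappa$ is a cocycle. Moreover $\kappa=-\beta\circ\partial$ on $L'_2$. Indeed, both sides vanish in case (I), and in case (II) one splits the domain of the double integral \eqref{beta}.

\begin{prop}
The element $\{\Phi,\Psi\}_\Gamma=\kappa(\fz)+\beta(\partial\fz)$ of $R$ does not depend on the fundamental chain $\fz$.
\end{prop}

\begin{proof}
If $\fz'$ is another one, then $\partial\fz-\partial\fz'=\partial\fz''$ for some $\fz''\in\overline{L'_2}$. The cycle $\fz-\fz'-\fz''$ is a boundary. Hence $\kappa(\fz-\fz')=\kappa(\fz'')=-\beta(\partial\fz-\partial\fz')$.
\end{proof}

\subsection{The formula attached to a polygon}\label{polygon}

Let $\cD$ be a convex fundamental polygon with finitely many sides, elliptic points of order $2$ on its boundary being counted as vertices. Let $\cV$ be its set of sides, oriented counterclockwise. Each side $a$ is paired with a side $a^*\ne a$, and $\gamma_a^{-1}a$ is $a^*$ reversed.

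We say that $\cD$ is a \emph{Farey polygon} if its vertices are cusps and elliptic points, the two sides at an elliptic vertex being paired with each other. Such polygons exist for every $\Gamma$: cut $X$ into a disc along disjoint simple geodesic arcs issuing from the cusps. For them, $\Gb$ is the free product of the cyclic groups generated by the $\gamma_a$, $a\in\cV/*$. An extended Farey symbol in the sense of \cite{BPR} defines such a polygon.

A \emph{marking} attaches equivariantly, to each side $a$ of the tiling and each end $p$ of $a$, an element $Z(a,p)$ of degree one in $R[\cP]$, as follows. If $p$ is a cusp, $Z(a,p)$ is a point of $\cP_p$. If $p\in\cH$, it is the average of an orbit of the stabiliser of $p$, and does not depend on $a$.

A side from $p$ to $q$ gives the chain $(Z(a,p),Z(a,q))$, expanded bilinearly and still denoted by $a$. An ideal vertex $p$ of $\cD$, with incoming side $a$ and outgoing side $a'$, gives the \emph{cap} $b=(b^-,b^+)=(Z(a,p),Z(a',p))$. We write $\Psi(a)$ and $\Psi(b)$ for the values of $\Psi$ on the boundaries of these chains.

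\begin{thm}\label{formula}
In cases \textup{(I)} and \textup{(II)}, for every marked polygon and every $Z\in\cP$,
\begin{equation}\label{main}
\{\Phi,\Psi\}_\Gamma=\sum_{a\in\cV/*}\langle\Phi[Z,\gamma_aZ],\Psi(a)\rangle
+\sum_b\Big(\langle\Phi[Z,b^-],\Psi(b)\rangle+\beta(b)\Big).
\end{equation}
\end{thm}

\begin{proof}
The chain $\zeta=\sum_{a\in\cV/*}(a-\gamma_a^{-1}a)+\sum_bb$ is a cycle of $L$, so $\zeta=\partial\fz$ for some $\fz\in L_2$. In the coinvariants, $\partial\fz=\sum_bb$. Near a cusp $c$, suitable translates of the corners of $\cD$ fill a vertical strip of width one, and their caps join up from right to left into a path from some $\tau_cZ_c$ to $Z_c$. Thus $\fz$ is a fundamental chain.

Take $\hat\Phi=\Phi[Z,\cdot\,]$. Then $\kappa(\fz)=\mu(\zeta)$, and invariance gives
\[
\mu(Z_0,Z_1)-\mu(\gamma^{-1}Z_0,\gamma^{-1}Z_1)=\langle\Phi[Z,\gamma Z],\Psi[Z_0,Z_1]\rangle .
\]
Adding the contributions of the sides and of the caps gives \eqref{main}.
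\end{proof}

The terms indexed by $a$ and $a^*$ are equal, so \eqref{main} is the formula of the introduction. In case (I) the caps contribute nothing. Adding the coboundary $\gamma\mapsto(\gamma-1)p$ to the cocycle $\Phi[Z,\gamma Z]$ then changes the sum by $-\langle p,\sum_{a\in\cV}\Psi(a)\rangle=0$. Since $\Gb$ acts freely on $\cP$, every cocycle comes from some $\Phi$, and we obtain a pairing on $H^1(\Gb,V)\times\Hom_\Gamma(\Delta_0,V')$.

Mark each elliptic vertex of a Farey polygon with the orbit of a point lying over an adjacent cusp. The values $\Psi(a)$ are then those used in \cite[\S2.1]{BPR}. This proves Theorem A(1).

\subsection{Symmetry, duality and Hecke operators}

We now stay in case (II).

\begin{prop}\label{perfect}
We have $\{\Phi,\Psi\}_\Gamma=(-1)^{k-1}\{\Psi,\Phi\}_\Gamma$ and
\begin{equation}\label{bdry}
\{B(u),\Psi\}_\Gamma=-\sum_{c\in I}u_c\lambda_c(\Psi).
\end{equation}
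The pairing is perfect on $\cW_k$.
\end{prop}

\begin{proof}
Put $\rho(Z_0,Z_1)=\langle\Phi[Z_0,Z_1],\Psi[Z_0,Z_1]\rangle$. Direct expansion gives
\[
\kappa_{\Phi,\Psi}+(-1)^k\kappa_{\Psi,\Phi}=-\rho\circ\partial,
\qquad
\beta_{\Phi,\Psi}+(-1)^k\beta_{\Psi,\Phi}=\rho\ \text{ on }L'_1 .
\]
The symmetry follows.

If $\Phi=B(u)$, then $\beta=0$ and $\Phi$ has an equivariant primitive, constant on each $\cP_r$. The corresponding $\mu$ is invariant, and is a cocycle on $L'$. So the pairing equals $\sum_c\mu(\tau_cZ_c,Z_c)$. This is \eqref{bdry}, because $\langle\binom10^{k-2},P(\xi)\rangle=1$.

Suppose that $\Psi$ is orthogonal to $\cW_k$. By \eqref{bdry} it is ordinary, and by Proposition \ref{exact} it is orthogonal to all cocycles. Take a Farey polygon. The values $\sigma(\gamma_a)$ of a cocycle can be prescribed independently: in $V_k$ if $\gamma_a$ has infinite order, and in $(1-\gamma_a)V_k$ otherwise. In the first case we get $\Psi(a)=0$. In the second, $\Psi(a)$ is fixed by $\gamma_a$, so that $\Psi(a)+\Psi(a^*)=0$. Thus $\Psi$ vanishes on the difference of any two ideal vertices of $\cD$. Adjacent tiles share an ideal vertex, and therefore $\Psi=0$.
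\end{proof}

For $\alpha\in\GL_2^+(K)$, put $\alpha^*=\det(\alpha)\alpha^{-1}$ and $(\Phi|\alpha)(\delta)=\alpha^*\Phi(\alpha\delta)$. A change of variable in \eqref{ext} shows that $\Phi|\alpha$ is again extended. If $\Gamma'=\Gamma_2\cap\alpha^{-1}\Gamma_1\alpha$ has finite index in both $\Gamma_2$ and $\alpha^{-1}\Gamma_1\alpha$, put $\Phi|[\Gamma_1\alpha\Gamma_2]=\sum_{\xi\in\Gamma'\backslash\Gamma_2}\Phi|\alpha\xi$.

\begin{prop}
For $\Phi\in\cW_k(\Gamma_1)$ and $\Psi\in\cW_k(\Gamma_2)$,
\[
\{\Phi|[\Gamma_1\alpha\Gamma_2],\Psi\}_{\Gamma_2}=\{\Phi,\Psi|[\Gamma_2\alpha^*\Gamma_1]\}_{\Gamma_1}.
\]
\end{prop}

\begin{proof}
If $\fz$ is a fundamental chain for $\Gamma_2$, its transfer $\sum_\xi\xi\fz$ is one for $\Gamma'$. Indeed, the transfer of the loop around a cusp is the sum of the loops around the cusps above it. The left side is therefore $\{\Phi|\alpha,\Psi\}_{\Gamma'}$. In the same way, the right side is $\{\Phi,\Psi|\alpha^*\}_{\alpha\Gamma'\alpha^{-1}}$. These are equal, because $\alpha$ carries fundamental chains to fundamental chains and $\langle\alpha^*p,p'\rangle=\langle p,\alpha p'\rangle$ on $V_k$.
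\end{proof}

\subsection{Comparison with the regularised Petersson product}

\begin{proof}[Proof of Theorem \textup{A(4)}]
Take $K=\RR$ and a Farey polygon $\cD$. Mark each ideal end $r$ of a side by $\pi_r(s)$, where $s$ is the other end of the geodesic carrying that side. Let $\cD_Y$ be the part of $\cD$ lying over $X_Y$. Put $\Phi=\Per(F)$ and $\Psi=\overline{\Per(G)}$. Choose the primitive $W$ of $\omega_F$ with $\hat W(Z)=0$, so that $W(\gamma z)=\gamma W(z)+\Phi[Z,\gamma Z]$. Stokes's theorem gives
\[
-(2i)^{k-1}\int_{\cD_Y}F\overline G\,y^{k-2}dx\,dy=\int_{\partial\cD_Y}\langle W,\overline{\omega_G}\rangle .
\]
By \eqref{asym}, each piece of the right side is a polynomial in $Y$ up to an exponentially small error. We compare constant terms.

Two paired sides together contribute $\langle\Phi[Z,\gamma_aZ],\int_{a\cap\cD_Y}\overline{\omega_G}\rangle$. If both ends of $a$ are cusps, the constant term of the integral is $\Psi(a)$, by \eqref{asym}. If one end $p$ is elliptic, the value at $p$ of a primitive of $\overline{\omega_G}$ and its regularised value at $Z(a,p)$ are fixed by the same affine action of $\gamma_a$. So the constant term differs from $\Psi(a)$ by a vector fixed by $\gamma_a$. This vector is orthogonal to $\Phi[Z,\gamma_aZ]\in(1-\gamma_a)V_k$.

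A horocyclic piece runs from $g(s+iY)$ to $g(t+iY)$, and the corresponding cap is $b=(g\pi_\infty(s),g\pi_\infty(t))$. Its constant term is obtained by substituting \eqref{asym} and setting $Y=0$:
\[
\int_s^t\Big\langle\Phi[Z,b^-]+\lambda_g(F)\,g\!\int_s^\eta P,\ \overline{\lambda_g(G)}\,gP(\eta)\Big\rangle d\eta
=\langle\Phi[Z,b^-],\Psi(b)\rangle+\beta(b).
\]
The total is \eqref{main}, which proves the first identity. With $\omega_G$ in place of $\overline{\omega_G}$, the integral over $\cD_Y$ vanishes, and the same computation proves the second.
\end{proof}

\begin{cor}\label{ES}
The kernel and cokernel of $\re\Per:M_k(\Gamma)\to\RR\otimes\cW_k$ have real dimension equal to the complex dimension of the radical of $\langle\cdot,\cdot\rangle_\Gamma$.
\end{cor}

\begin{proof}
If $\Per(F)=0$, then $F$ is cuspidal and $\langle F,F\rangle_\Gamma=0$, so $F=0$. Hence $N=\Per(M_k)$ is isotropic of half dimension, and so is $\overline N$. It follows that $N\cap\overline N=N\cap\overline N^{\perp}$ is the image of the radical. The kernel of $\re\Per$ corresponds to the purely imaginary vectors of $N\cap\overline N$. The source and target have the same real dimension.
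\end{proof}

\subsection{The case of weight 2 for subgroups of $\SL_2(\ZZ)$}

Let $\Gamma$ be as in Theorem B, and take $k=2$, $Z=\pi_\infty(0)$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $g,g'\in\SL_2(\ZZ)$, abbreviate $[gZ,g'Z]$ to $[g,g']$. The dual of the group of mixed modular symbols of \cite{Le} is the lattice $\Lambda\subset\cW_2$ of symbols that are integral on all the $[g,g']$. With $s\wedge s'=\Phi(s)\Psi(s')-\Phi(s')\Psi(s)$, the pairing of \cite{Le} is
\begin{equation}\label{Lec}
\frac16\sum_{g\in\Gamma\backslash\SL_2(\ZZ)}\big([gS,g]\wedge[gTS,gT]+4\,[g,gS]\wedge[g,gT]\big).
\end{equation}

\begin{proof}[Proof of Theorem \textup B]
We first check that \eqref{Lec} equals $\{\Phi,\Psi\}_\Gamma$. Both are multiplied by the index on passing to a subgroup. So we may assume that $\Gb$ is torsion-free and that $\cD$ is a union of Farey triangles. If primitives are interpolated linearly along sides and caps, \eqref{main} is $\oint\hat\Phi\,d\hat\Psi$ around the truncated polygon. This is the sum of the same integrals around the truncated triangles. For a closed hexagon with sides $s_i$, $i\in\ZZ/6\ZZ$, the integral is
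\[
\frac12\sum_{1\le i<j\le6}s_i\wedge s_j=\frac13\sum_is_i\wedge s_{i+1}+\frac16\sum_is_i\wedge s_{i+2}.
\]
In the triangle $g(\infty,0,1)$, the four consecutive sides $s_5,s_6,s_1,s_2$ are $[gTS,gT]$, $[gT,g]$, $[g,gS]$ and $[gS,gST^{-1}]$. We must sum $\frac13(s_6\wedge s_1+s_1\wedge s_2)+\frac16(s_5\wedge s_1+s_6\wedge s_2)$ over $g$. The substitution $g\mapsto gS$ exchanges the first two terms and changes the sign of the last. This gives \eqref{Lec}.

Let $\Lambda_1\subset\Lambda$ consist of the ordinary symbols, and let $\Lambda_0=\Lambda\cap\cB_2\simeq\ZZ^I/\ZZ$. These two lattices are orthogonal. On $\Lambda_1/\Lambda_0$, which is the integral $H^1$ of the compactified curve, the pairing is the cup product by Theorem A(4), and is unimodular.

Put $n_c=\Phi[g,gT]$ for $g\infty\in c$, so that $\lambda_c(\Phi)=w_cn_c$. A homomorphism $\Gb\to\ZZ$ can take any values of sum zero on the $\tau_c$. The construction in Proposition \ref{exact} therefore identifies $\Lambda/\Lambda_1$ with $\{n\in\ZZ^I:\sum w_cn_c=0\}$. By \eqref{bdry}, the pairing embeds this group in the dual of $\Lambda_0$ through $n\mapsto-(w_cn_c)$. The index is the order of the kernel of $\bigoplus\ZZ/w_c\ZZ\to\ZZ/d\ZZ$, namely $d^{-1}\prod w_c$. The Gram determinant is the square of this index, which gives the Pfaffian.

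Now use a Farey polygon whose ideal ends are marked in $\SL_2(\ZZ)Z$. In \eqref{main} the elliptic terms vanish, and all the other terms except the $\beta(b)$ are integers. A cap of length $\ell\in\ZZ$ at $c$ gives $\beta(b)=\frac12n_cn'_c\ell^2$, where $n'$ is attached to $\Psi$. These lengths add up to $w_c$, so
\[
\{\Phi,\Psi\}_\Gamma\equiv\tfrac12\sum_cw_cn_cn'_c\pmod\ZZ .
\]
If at most two widths are odd, the relations $\sum w_cn_c=\sum w_cn'_c=0$ make the sum even. If $w_1,w_2,w_3$ are odd, it is odd for $n=(w_2,-w_1,0,\dots)$ and $n'=(w_3,0,-w_1,0,\dots)$.
\end{proof}

For example, the pairing is not integral for $\Gamma_0(9)$ or $\Gamma_0(15)$.

\section{Non-degeneracy on the Eisenstein module}

The first two conditions of Theorem C are equivalent by Corollary \ref{ES}. We compare the first with the third.

\subsection{The Gram matrix}

Suppose that $k\ge3$. For $d\in I$, let $\cU_d$ be the orbit $\Gamma v_d$, taken modulo $\pm1$ if $k$ is even. Put $\ell_v(z)=\det(v,\binom z1)$ and $E_d=\sum_{v\in\cU_d}\ell_v^{-k}$. Then $E_d\in M_k(\Gamma)$ and $\lambda_c(E_d)=\delta_{cd}$. For $c,d\in I$, put
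\[
A_{dc}=\sum_v\det(v,v_c)^{-k},
\]
where $v$ runs modulo $\tau_c$ through the elements of $\cU_d$ not proportional to $v_c$. The sum converges by Lemma \ref{tail}. It is indexed by the geodesic arcs from $d$ to $c$, and $A_{cd}=(-1)^kA_{dc}$. Up to a scalar, $A$ is the Dirichlet series of the scattering matrix at $k/2$. For $\SL_2(\ZZ)$, its relation with the regularised product is due to Zagier \cite{Za81}.

Suppose that $k=2$. For $D\in\RR^I$ of degree zero, there is a real harmonic function $u_D$ on $X$, unique up to a constant, such that $u_D=D_cy+u_c+o(1)$ at each cusp $c$. The form $F_D=2i\,\partial u_D/\partial z$ lies in $M_2(\Gamma)$, and $\lambda_c(F_D)=D_c$.

\begin{prop}\label{gram}
For $G\in M_k(\Gamma)$,
\[
\langle E_d,G\rangle_\Gamma=\frac{\pi}{(k-1)(2i)^{k-2}}\sum_cA_{dc}\overline{\lambda_c(G)}\quad(k\ge3),
\qquad
\langle F_D,G\rangle_\Gamma=\sum_cu_c\overline{\lambda_c(G)}\quad(k=2).
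\]
\end{prop}

The proof is in the appendix. For even $k$, define a real quadratic form $Q$ as follows. If $k\ge4$, put $Q(D)=\sum A_{dc}D_dD_c$ on $\RR^I$. If $k=2$, put $Q(D)=\langle F_D,F_D\rangle_\Gamma$ on the hyperplane of degree zero. The Eisenstein series span a complement of $S_k(\Gamma)$ and are orthogonal to it. So the regularised product is non-degenerate if and only if $Q$ is (for $k$ even) or the antisymmetric matrix $A$ is (for $k$ odd).

\subsection{Odd weight and genus zero}

We use Hopf's maximum principle \cite[Theorem 3.5]{GT}. Let $\mathcal L=\partial_x^2+\partial_y^2-\mathbf b\cdot\nabla$, with $\mathbf b$ locally bounded. If a $C^2$ function $H$ on a connected open set satisfies $\mathcal LH\le0$ and attains its minimum, then it is constant.

\begin{thm}\label{genus0}
If $k$ is odd and $\Gamma$ has genus zero, then $A$ is invertible.
\end{thm}

\begin{proof}
Suppose that $D\in\RR^I$ is non-zero and that $\sum_dD_dA_{dc}=0$ for all $c\in I$. Put $D_c=0$ at the irregular cusps. With $m=(k-1)/2\ge1$, consider
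\begin{equation}\label{fdef}
f=\sum_{d\in I}D_d\sum_{v\in\cU_d}f_v,\qquad f_v(z)=\frac{y^m}{\ell_v(z)\,|\ell_v(z)|^{2m}} .
\end{equation}
The series converges locally uniformly, with its derivatives. Since $f_v|_1g=f_{g^{-1}v}$, the function $f$ has weight one for $\Gamma$. The equation
\begin{equation}\label{dirac}
\frac{\partial f}{\partial\bar z}=\frac{im}{2y}\,\overline f
\end{equation}
is real-linear, is invariant under the action of $\SL_2(\RR)$ in weight one, and is satisfied by $y^m$. Hence $f$ satisfies it. By Lemma \ref{weightone} and the hypothesis on $D$, at every cusp
\begin{equation}\label{fcusp}
f|_1g_c=D_cy^m+o(y^{-m}),\qquad\text{uniformly in }x .
\end{equation}

By \eqref{dirac}, $2\,\partial(f^2)/\partial\bar z=2im|f|^2/y$. The real part of this identity says that the invariant form $\theta=\im(f^2dz)$ is closed. Write $\theta=dH$ on $\cH$, so that $H_x=\im f^2$ and $H_y=\re f^2$. The imaginary part of the identity then reads
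\[
H_{xx}+H_{yy}=\frac{2m}y\,|\nabla H| .
\]
Thus $\mathcal LH=0$ for a vector field with $|\mathbf b|\le2m/y$. The same holds in the coordinate at each cusp.

By \eqref{fcusp}, $(f|_1g_c)^2=D_c^2y^{2m}+o(1)$. Letting $y\to\infty$ shows that the period of $\theta$ around each cusp is zero. The periods of elliptic elements vanish as well. In genus zero, the parabolic and elliptic elements generate $\Gb$. Therefore $H$ is a function on $X$.

If $D_c\ne0$, then $H\to+\infty$ at $c$; in particular $H$ is not constant. If $D_c=0$, then $|\nabla H|=o(y^{-2m})$ at $c$, so $H$ has a finite limit $H(c)$ and
\begin{equation}\label{flat}
H-H(c)=o(y^{1-2m}).
\end{equation}
Hence $H$ attains its infimum on the compactification of $X$. By Hopf's principle it cannot do so in $X$. So it does so at a cusp $c$ with $D_c=0$, and $H>H(c)$ everywhere on $X$.

Choose $\varepsilon>0$ such that $H-H(c)\ge\varepsilon$ on the horocycle $y=1$ at $c$. The bound on $\mathbf b$ gives
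\[
\mathcal L(y^{1-2m})\ge2m(2m-1)y^{-1-2m}-\frac{2m}y(2m-1)y^{-2m}=0 .
\]
The function $H_1=H-H(c)-\varepsilon y^{1-2m}$ is periodic in $x$ and satisfies $\mathcal LH_1\le0$. It is non-negative on $y=1$ and tends to $0$ as $y\to\infty$. By Hopf's principle again, $H_1\ge0$ for $y\ge1$. This contradicts \eqref{flat}.
\end{proof}

\subsection{Reflections and pinching}

For even $k$, let $\nu(X)$ be the number of negative eigenvalues of $Q$. Write $(\be_c)$ for the standard basis of $\RR^I$.

\begin{lem}\label{refl}
Let $k$ be even and let $X$ have genus zero. Suppose that a reflection of $X$ in a circle exchanges two cusps $c,d$ and fixes all the other cusps and cone points. Then $\be_c-\be_d$ is an eigenvector of $Q$ with negative eigenvalue.
\end{lem}

\begin{proof}
It is an eigenvector because $Q$ is invariant under the transposition of $c$ and $d$. Put $s=k/2$. If $k\ge4$, let
\[
u=\sum_{v\in\cU_c}\frac{y^s}{|\ell_v|^{k}}-\sum_{v\in\cU_d}\frac{y^s}{|\ell_v|^{k}} .
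\]
If $k=2$, let $u=u_{\be_c-\be_d}$, normalised to be odd under the reflection. In both cases $u$ is odd and $y^2(u_{xx}+u_{yy})=s(s-1)u$. It tends to zero at the cusps other than $c$ and $d$. At $c$ it equals $y^s+qy^{1-s}$ plus an exponentially small term of mean zero in $x$, where $q$ is a positive multiple of $Q(\be_c-\be_d)$. For $k\ge4$ this is the usual Fourier expansion \cite[Theorem 3.4]{Iw}. For $k=2$ it follows from Proposition \ref{gram}.

The half of $X$ containing $c$ is a punctured disc without cone points. It therefore lifts isomorphically to the cylinder $\langle T\rangle\backslash\cH$, and the coordinate $y$ at $c$ is defined on all of it. There, $y^s-u$ satisfies the same differential equation as $u$. It is positive on the mirror, and has non-negative lower limit at the cusps on the mirror. At $c$ it tends to zero if $k\ge4$, and extends harmonically if $k=2$. By the maximum principle it is positive. Its mean on a high horocycle is $-qy^{1-s}$, so $q<0$.
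\end{proof}

The Teichm\"uller space of $X$ is connected and simply connected. Along any path in it, the group $\Gamma\subset\SL_2(\RR)$ and the vectors $v_c$ can be followed continuously, and the sign of the term of $A$ attached to each arc stays constant.

We consider families $X_t$ which converge to $X_0$, either inside Teichm\"uller space or by pinching finitely many disjoint simple closed geodesics. In the second case $X_0$ has new cusps and may be disconnected. We use the standard description of this convergence. Outside any given neighbourhood of the new cusps, there are $(1+o(1))$-bi-Lipschitz embeddings $\phi_t$ of $X_0$ into $X_t$, isometric on the regions $y\ge2$ of the old cusps. The pinched geodesics have disjoint collars, which avoid these regions and whose widths and moduli tend to infinity. The behaviour of Eisenstein series in such families is studied in \cite{GJM,Sc}; we need only the following.

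\begin{lem}\label{pinch}
\leavevmode
\begin{enumerate}
\item The matrix $A$ and the form $Q$ are continuous on Teichm\"uller space.
\item Under pinching, and for $k\ge3$, the entry $A_{dc}$ tends to the corresponding sum over the arcs of $X_0$. In particular it tends to $0$ if $c$ and $d$ lie on different components.
\item Let $k$ be even. Suppose that $j$ components of $X_0$ are triangle orbifolds carrying exactly two old cusps. Then $\nu(X_t)\ge j$ for small $t$, with equality if every other component carries at most one old cusp.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k\ge3$. We have $|\det(v,v_c)|=e^{l/2}$, where $l$ is the length of the arc between the horocycles $y=1$. Arcs of bounded length do not cross the collars when $t$ is small. They correspond under $\phi_t$ to arcs of $X_0$, and their lengths converge. The other arcs make a uniformly small contribution, by Lemma \ref{tail}. This proves (1) and (2).

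In (3), the limit matrix is block diagonal. A component with one old cusp gives a positive entry. Each of the $j$ distinguished components gives a block with eigenvalues $A_{cc}+A_{cd}>0$ and $A_{cc}-A_{cd}$. The latter is negative by Lemma \ref{refl}. This proves (3) for $k\ge4$.

Let $k=2$. Then $Q(D)$ is the minimum of
\[
\lim_{Y\to\infty}\Big(\int_{X_Y}|\eta|^2-Y\sum_cD_c^2\Big)
\]
over the real closed $1$-forms $\eta$ such that $\eta-D_c\,dx$ is square integrable near each cusp. Indeed, $\eta_D=\re(F_D\,dz)=-*du_D$ is such a form, and by Stokes's theorem it is orthogonal to the closed square integrable forms. Transporting minimisers by $\phi_t$ and by its inverse proves (1).

In (3), let $U$ be the span of the $j$ vectors $\be_c-\be_d$. On $X_0$, the form $Q$ is negative definite on $U$, by Lemma \ref{refl}. For $D\in U$, the form $\eta_D$ on $X_0$ extends smoothly across the new cusps. Cutting off a local primitive makes it vanish near them, linearly in $D$ and at an arbitrarily small cost in energy. We transport the result to $X_t$ and extend it by zero. This gives $\nu(X_t)\ge j$.

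Conversely, the Cauchy--Schwarz inequality on the cusp regions and on the collars gives
\[
Q(D)\ge-2\sum_cD_c^2+M_t\sum_\gamma\Big(\int_\gamma\eta_D\Big)^2\qquad\text{on }X_t ,
\]
where $\gamma$ runs through the pinched geodesics and $M_t\to\infty$. The degree of $D$ on a component of $X_0$ is a signed sum of these periods. Under the last hypothesis of (3), all these degrees vanish only if $D\in U$. So $Q$ is positive definite on a fixed complement of $U$ for small $t$, and $\nu(X_t)\le j$.
\end{proof}

\subsection{The classification in even weight}

If $h=1$, then $A$ is a positive number for $k\ge4$, and $M_2=S_2$. Let $\Gamma$ be a triangle group with $h\ge2$. Lemma \ref{refl} applies to every pair of cusps, so $Q$ is negative definite in degree zero. For $k\ge4$, the orthogonal of this hyperplane is spanned by $\sum\be_c$, on which $Q$ is positive. In all these cases the product is non-degenerate.

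Now suppose that $h\ge2$ and that $\Gamma$ is not a triangle group. By Lemma \ref{pinch}(1) and connectedness, it is enough to find two deformations with different values of $\nu$.

\emph{Positive genus.} Pinch parallel non-separating curves so that each cusp lies alone between two consecutive ones. This gives $\nu=0$. Pinching instead the boundary of a disc containing two cusps and no cone point gives $\nu\ge1$.

\emph{Genus zero.} Let $n$ be the number of cone points. List the cusps and cone points as $p_1,\dots,p_N$, where $N=n+h\ge4$. Take $p_2$ and $p_{N-1}$ to be cusps, and take as many as possible of $p_1,p_N$ to be cone points. Pinch nested curves surrounding $\{p_1,\dots,p_i\}$ for $2\le i\le N-2$. By Lemma \ref{pinch}(3), this gives $\nu=\max(2-n,0)$. A larger value is obtained as follows. When we prescribe the positions of the $p_i$ on the Riemann sphere, we use the hyperbolic structure given by uniformisation, which inherits all their symmetries.
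\begin{itemize}
\item If $n\ge2$, put two cusps at the poles and all the other $p_i$ on the equator. Lemma \ref{refl} gives $\nu\ge1$.
\item If $n=1$ and $h\ge4$, or if $n=0$ and $h\ge6$, pinch the boundaries of $3-n$ disjoint discs, each containing two cusps and no cone point. This gives $\nu\ge3-n$.
\item If $(n,h)=(1,3)$, put the cusps at the cube roots of unity and the cone point at $0$. The eigenvectors supplied by Lemma \ref{refl} span a plane, so $\nu\ge2$.
\item If $(n,h)=(0,4)$, put the cusps at the vertices of a regular tetrahedron. If $(n,h)=(0,5)$, put them at $0$, $\infty$ and the cube roots of unity. In both cases the eigenvectors supplied by Lemma \ref{refl} span a space of dimension $3$, so $\nu\ge3$.
\end{itemize}
This proves Theorem C for even $k$.

\subsection{The classification in odd weight}

If $h=0$, then $M_k=S_k$. If the genus is zero, Theorem \ref{genus0} applies to every deformation. Suppose now that the genus is positive and $h>0$. We may assume that $h$ is even, since otherwise $A$ would be singular. By connectedness, it is enough to show that the Pfaffian of $A$ takes both signs.

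Since $\Gamma\simeq\Gb$, each closed curve on $X$ has a trace. We use the classical fact that if $\gamma_1,\gamma_2,\gamma_3\in\SL_2(\RR)$ represent the three ends of a hyperbolic pair of pants and $\gamma_1\gamma_2\gamma_3=1$, then the product of their traces is negative \cite[\S4.3]{Go}. Apply this to two non-separating curves that bound a pair of pants together with a regular cusp, whose trace is $2$. We obtain a non-separating simple closed curve $\gamma$ of negative trace.

Join the regular cusps in pairs by disjoint oriented simple arcs $\alpha_1,\dots,\alpha_{h/2}$, such that $\alpha_1$ crosses $\gamma$ exactly once and the others do not meet $\gamma$. A lift of $\alpha_i$ joins the cusps given by two vectors $v\in\cU_d$ and $w\in\cU_c$. Let $\epsilon(\alpha_i)$ be the sign of $\det(v,w)$.

Pinch the boundary of a thin disc around each $\alpha_i$. The group of this disc is generated by the matrices
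\[
\xi\mapsto\xi+\det(v,\xi)v,\qquad \xi\mapsto\xi+\det(w,\xi)w .
\]
Their product has trace $2-\det(v,w)^2$, which tends to $-2$. So $\det(v,w)\to2\epsilon(\alpha_i)$. After conjugation, the limit group is $\Gamma_1(4)$ and the limit of $(v,\epsilon(\alpha_i)w)$ is a fixed pair of vectors. By Lemma \ref{pinch}(2), $A$ tends to a block diagonal matrix with blocks
\[
\epsilon(\alpha_i)\begin{pmatrix}0&p\\-p&0\end{pmatrix}.
\]
Here $p$ is the off-diagonal entry for $\Gamma_1(4)$, and is non-zero by Theorem \ref{genus0}. With the cusps ordered according to the arcs, the Pfaffian tends to $p^{h/2}\prod_i\epsilon(\alpha_i)$.

Now replace $\alpha_1$ by its image $\alpha'_1$ under the Dehn twist along $\gamma$. This arc has the same ends as $\alpha_1$ and is disjoint from the other arcs. The lift of $\alpha_1$ crosses exactly one lift of $\gamma$, whose ends separate $v$ from $w$. So $\alpha'_1$ lifts to an arc from $v$ to $\tilde\gamma w$, where $\tilde\gamma\in\Gamma$ is a generator of the stabiliser of that lift of $\gamma$.

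Conjugate so that $\tilde\gamma=-\mathrm{diag}(t,t^{-1})$ with $t>0$. The separation property says that $v_1w_2$ and $-v_2w_1$ have the same sign. Therefore
\[
\det(v,\tilde\gamma w)=-\big(t^{-1}v_1w_2-t\,v_2w_1\big)
\]
has the sign opposite to that of $\det(v,w)$. Thus $\epsilon(\alpha'_1)=-\epsilon(\alpha_1)$. Pinching around the new system of arcs gives a Pfaffian of the opposite sign. This completes the proof of Theorem C.\qed

\appendix
\section{Computations with Eisenstein series}

In this appendix we fix a cusp $c$ and conjugate so that $v_c=\binom10$. For $v=\binom{v_1}{v_2}$ with $v_2\ne0$, we have $\det(v,v_c)=-v_2$ and $\ell_v(z)=-v_2(z-r_v)$, where $r_v=v_1/v_2$.

\begin{lem}\label{tail}
Let $k\ge3$ and $N\ge1$. The sum of $|v_2|^{-k}$ over the $v\in\cU_d$ with $|v_2|>N$, taken modulo the stabiliser of $\infty$, is $O(N^{2-k})$. The implied constant depends only on $k$.
\end{lem}

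\begin{proof}
Shimizu's lemma, applied to the corresponding parabolic elements, gives $|\det(v,v')|\ge1$ for non-proportional $v,v'\in\cU_d$. So the points $r_v$ with $0<|v_2|\le N$ are at least $N^{-2}$ apart, and there are at most $N^2$ of them modulo $1$. Partial summation concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gram}]
Let $k\ge3$ and $c\in I$. The rational differential $\ell_v(t)^{-k}P(t)\,dt$ has a single pole on $\PP^1(\CC)$, hence no residue. Put $R_v(z)=\int_{\bar z}^z\ell_v(t)^{-k}P(t)\,dt$. Then $R_{gv}(gz)=gR_v(z)$ for $g\in\SL_2(\RR)$. For $p+q=k-2$,
\begin{equation}\label{betaint}
\int_{\bar z}^z\frac{(t-z)^p(t-\bar z)^q}{\ell_v(t)^k}\,dt
=(-1)^p\frac{p!\,q!}{(k-1)!}\,\frac{(2iy)^{k-1}}{\ell_v(z)^{q+1}\,\ell_v(\bar z)^{p+1}} .
\end{equation}
This is Euler's beta integral for $v=\binom10$, and the general case follows by equivariance.

By \eqref{betaint}, the series $R_d=\sum_{v\in\cU_d}R_v$ converges locally uniformly. It is an equivariant primitive of $\omega_{E_d}-\overline{\omega_{E_d}}$. Since the constant terms of $E_d$ are real, \eqref{asym} shows that $\Per(E_d)-\overline{\Per(E_d)}=B(u)$, where $u$ is determined by
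\[
R_d(z)=\delta_{cd}R_{v_c}(z)+u_cv_c^{k-2}+O(e^{-\varepsilon y}).
\]
Pair this with $P(z)$, integrate over $0\le x\le1$ and unfold. Using \eqref{betaint} with $q=0$, and
\[
\int_\RR\frac{dx}{(x+iy)(x-iy)^{k-1}}=-2\pi i\,(-2iy)^{1-k},
\]
we find $u_c=2\pi i\,A_{dc}/(k-1)$. Theorem A(4) and \eqref{bdry} now give
\[
-(2i)^{k-1}\langle E_d,G\rangle_\Gamma=\{B(u),\overline{\Per(G)}\}_\Gamma=-\sum_cu_c\overline{\lambda_c(G)} .
\]
For $k=2$, the function $2iu_D$ is an invariant primitive of $\omega_{F_D}-\overline{\omega_{F_D}}$, and the same argument applies.
\end{proof}

\begin{lem}\label{weightone}
Let $k=2m+1\ge3$, and let $f$ be given by \eqref{fdef} for some $D\in\RR^I$. As $y\to\infty$, uniformly in $x$, we have $f=o(y^{-m})$ if $c$ is irregular, and
\[
f=D_cy^m-i\,y^{-m}\Big(\int_\RR\frac{dt}{(1+t^2)^{m+1}}\Big)\sum_dD_dA_{dc}+o(y^{-m})
\]
if $c$ is regular.
\end{lem}

\begin{proof}
The vectors with $v_2=0$ contribute $D_cy^m$ if $c$ is regular, and do not occur otherwise. The stabiliser of $\infty$ in $\Gamma$ is generated by $\epsilon T$, with $\epsilon=1$ in the regular case and $\epsilon=-1$ in the irregular case. Put $\varphi(t)=(t+i)^{-1}(1+t^2)^{-m}$. Since $k$ is odd, the orbit of a vector with $v_2\ne0$ contributes
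\[
y^{-m}\,(-v_2)^{-k}\cdot\frac1y\sum_{j\in\ZZ}\epsilon^j\,\varphi\Big(\frac{x-r_v-j}y\Big).
\]
The last factor is bounded for $y\ge1$, because $\varphi$ and $\varphi'$ are integrable. Uniformly in $x-r_v$, it tends to $0$ if $\epsilon=-1$, and to $\int_\RR\varphi=-i\int_\RR(1+t^2)^{-m-1}dt$ if $\epsilon=1$. Lemma \ref{tail} allows us to sum over the orbits by dominated convergence.
\end{proof}

\end{document}
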